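\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\bT}{\mathbf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Prime values on Zariski-dense subgroups]{Prime values on Zariski-dense subgroups and the ramification of maximal subfields}
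\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated Zariski-dense subgroup of an absolutely almost simple simply connected group in characteristic zero, with trace field of transcendence degree at least two. We prove that, barring local obstructions, any finitely many absolutely irreducible regular functions take prime values simultaneously on a Zariski-dense subset of $\Gamma$. This is the analogue, over higher-dimensional rings, of a conjecture of Bourgain, Gamburd and Sarnak. If $\Gamma$ lies in the norm one group of a division algebra of degree at least three, it follows that $\Gamma$ generates maximal subfields ramified at exactly one place of a suitable model.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K$ be a finitely generated field of characteristic zero, let $G$ be an absolutely almost simple simply connected $K$-group, and let $\Gamma\subset G(K)$ be a finitely generated Zariski-dense subgroup. The \emph{trace field} of $\Gamma$ is generated by the elements $\operatorname{tr}\mathrm{Ad}\,\gamma$ with $\gamma\in\Gamma$. A regular semisimple $\gamma\in\Gamma$ lies in a unique maximal torus. When $G=\SL_{1,D}$ for a division algebra $D$, it generates a maximal subfield $K(\gamma)$.

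Chernousov, Rapinchuk and Rapinchuk \cite{CRR} proved that the maximal subfields of $D$ determine $D$ up to finitely many possibilities, by a study of ramification at a divisorial set of places. In the geometric problems that motivate this question \cite{PR2}, only the subfields and tori generated by elements of $\Gamma$ are available, and $\Gamma$ may be thin. Prasad and Rapinchuk \cite{PR1}, \cite{PR3} used congruence conditions to prescribe the Galois groups of these tori. Their ramification, however, depends on how the discriminant of $\gamma$ factors, and finitely many congruences do not determine that. We control this factorization completely when $K$ has transcendence degree at least two.

Let $k$ be the algebraic closure of $\Q$ in $K$, and let $A$ be a finitely generated normal ring with field of fractions $K$. Call a nonzero $a\in A$ \emph{absolutely prime} if $aA$ is a prime ideal, $aA\cap\Z=0$, and $k$ is algebraically closed in the field of fractions of $A/aA$. For $A=\Z[x_1,\dots,x_d]$, these are the primitive polynomials that are irreducible over $\overline{\Q}$.

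\begin{mainthm}\label{T:1}
Assume that $K$ has transcendence degree $d\geqslant2$ over $\Q$. Let $\Gamma\subset\SL_n(A)$ be a finitely generated group with trace field $K$, whose Zariski closure $G$ is absolutely almost simple and simply connected. Let $f_1,\dots,f_s$ be polynomials over $A$ in the matrix entries that restrict to irreducible elements of $\overline K[G]$. Suppose that

\smallskip
\noindent{\rm (P)} for every finite set $\Sigma$ of height one primes of $A$, there is $\gamma\in\Gamma$ such that $f_1(\gamma)\cdots f_s(\gamma)$ lies in no member of $\Sigma$.
\smallskip

\noindent Then the set of $\gamma\in\Gamma$ for which $f_1(\gamma),\dots,f_s(\gamma)$ are all absolutely prime is Zariski-dense in $G$.
\end{mainthm}

There is no assumption on the size of $\Gamma$, and $G$ may be anisotropic. The corresponding statement for $A=\Z$ and ordinary primes is the conjecture of Bourgain, Gamburd and Sarnak \cite[\S1]{BGS}. In that generality the affine sieve yields only values with a bounded number of prime factors \cite{BGS}, \cite{SS}. Over polynomial rings, Bodin, D\`ebes and Najib \cite{BDN} deduced Schinzel's hypothesis from Hilbert's irreducibility theorem. Their argument varies the coefficients of a polynomial independently, which one cannot do inside a thin group. We know of no earlier result that gives prime values on arbitrary Zariski-dense subgroups over such rings.

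Applying Theorem \ref{T:1} to the discriminant gives the following.

\begin{mainthm}\label{T:2}
Let $K$ be as in Theorem \ref{T:1}, let $D$ be a central division $K$-algebra of degree $\ell\geqslant3$, and let $\Gamma\subset\SL_{1,D}(K)$ be a finitely generated Zariski-dense subgroup with trace field $K$. There are a finitely generated regular ring $A$ with field of fractions $K$ and a Zariski-dense set of $\gamma\in\Gamma$ such that
\begin{enumerate}
\item $K(\gamma)$ is a maximal subfield of $D$ whose Galois closure has group $S_\ell$;
\item $K(\gamma)/K$ ramifies at exactly one height one prime of $A$, and $k$ is algebraically closed in the residue field of this prime;
\item $A[\gamma]$ is the integral closure of $A$ in $K(\gamma)$.
\end{enumerate}
\end{mainthm}

For an arbitrary $G$, we obtain generic tori with bad reduction at no more than three places (Theorem \ref{T:Tori}). These results fall short of the central problems of the subject, namely the finiteness conjectures for the genus of a simple algebraic group and for forms with good reduction (see \cite{Ra} for their current state). We do not settle any case of those conjectures. Our method also says nothing when $d\leqslant1$.

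We now describe the proof of Theorem \ref{T:1}. The elements we use have the form
\begin{equation}\label{E:gamma}
\gamma=a_1^N\cdots a_r^N\,b,
\end{equation}
where $a_1,\dots,a_r\in\Gamma$ are fixed, $N$ is large, and $b$ is a random word of length about $\sqrt N$. The divisor of $f_i(\gamma)$ has degree $O(N)$. The powers $a_j^N$ force each of its geometric components to have degree $\gg N$, so the number of components is bounded (\S\ref{S:Degrees}). All of them then become rational over a finite field of bounded degree, where the Lang--Weil estimates detect them. Since $b$ equidistributes in the finite quotients of $\Gamma$, the expected number of rational points is that of a single component (\S\ref{S:Count}).

The idea of counting components by combining point counts with the mixing of a random walk comes from Breuillard and Varj\'u \cite{BV}, who treat random polynomials under the generalized Riemann hypothesis (GRH). Becker, Breuillard and Varj\'u have announced results on character varieties of random groups obtained in the same way, also under GRH. That hypothesis is needed to detect components with large fields of definition, and the factors $a_j^N$ rule out such components here. Their use is modeled on the toric Bertini theorems of Zannier \cite{Za} and of Fuchs, Mantova and Zannier \cite{FMZ}.

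\medskip
\noindent{\bf 1.2. Notations and conventions.} For a closed point $x$ of a scheme of finite type over $\Z$, we write $\fm_x$, $\kappa(x)$ and $q_x$ for its maximal ideal, its residue field and the order of that field. The degree of a nonzero function on a smooth projective curve is the degree of its divisor of poles. The letter $C$ denotes a positive constant that may change from line to line. Constants, including those implicit in $O(\cdot)$ and $o(\cdot)$, never depend on $N$, on $b$, or on the prime, point or curve under consideration. In \S\S\ref{S:Red}--\ref{S:Proof} we keep the hypotheses of Theorem \ref{T:1}, and $f$ stands for any one of the $f_i$.

\section{Reduction modulo ideals of finite index}\label{S:Red}

We call a principal localization $A'$ of $A$ a \emph{good model} if it contains a ring $\cO=\cO_k[1/c_0]$, unramified over $\Z$, such that the following hold for $X=\Spec A'$.

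\smallskip
\noindent(G1) $X$ is smooth over $\cO$, and all fibers are geometrically integral.

\noindent(G2) The closure $\cG$ of $G$ in $\SL_{n,A'}$ is a semisimple simply connected group scheme, and each $f_i$ defines a geometrically integral hypersurface in every fiber of $\cG$.

\noindent(G3) The map $\Gamma\to\cG(A'/I)$ is surjective for every ideal $I$ of finite index.
\smallskip

Every nonempty open subset of $\Spec A$ contains the spectrum of a good model. For (G1) and (G2) this follows by spreading out, since $\overline K[G]$ is factorial. Condition (G3) is Weisfeiler's strong approximation theorem \cite[Theorem 1.1]{We}. It asserts that, after one element of the ring generated by the traces is inverted, a subgroup of finite index in $\Gamma$ is dense in the group of points of $G$ over the profinite completion of that ring. This is where we use that $K$ is the trace field.

\begin{lemma}\label{L:Surj}
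Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$. There is $q_0$ such that $\Gamma'\to\cG(A'/I)$ is surjective in each of the following cases:
\begin{enumerate}
\item $A'/I$ is a product of finite fields of order at least $q_0$;
\item $A'/I$ is finite and all its residue characteristics are at least $q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G3), the image is a normal subgroup of index at most $[\Gamma:\Gamma']$. For a large finite field $\kappa$ of characteristic $p$, the group $\cG(\kappa)$ is perfect, simple modulo its center, and generated by elements of $p$-power order. So in case (1), a nontrivial quotient of $\cG(A'/I)$ maps onto one of these large simple groups. In case (2), $\cG(A'/I)$ is generated by elements whose orders are powers of primes $\geqslant q_0$. In both cases it has no nontrivial quotient of order at most $[\Gamma:\Gamma']$ once $q_0$ is large.
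\end{proof}

Fix a finite symmetric generating set of $\Gamma'$ containing $1$. Let $b_L$ be the product of $L$ independent, uniformly distributed elements of this set.

\begin{prop}\label{P:Mix}
There is $\epsilon>0$ such that for all $w\in\Gamma$ and all closed points $x\in X$ with $q_0\leqslant q_x\leqslant\exp(L^\epsilon)$,
$$
\Pr\bigl[f(wb_L)\in\fm_x\bigr]=q_x^{-1}\bigl(1+O(q_x^{-1/2})\bigr).
$$
\end{prop}

\begin{proof}
Put $H=\cG(\kappa(x))$. The generators of $\Gamma'$ generate $H$ by Lemma \ref{L:Surj}. A finite simple group of Lie type of bounded rank has diameter bounded by a fixed power of the logarithm of its order, for every generating set \cite{BGT}, \cite{PS}. The center of $H$ has bounded order and is generated by Schreier generators, so $H$ has diameter at most $(\log q_x)^C$. The walk therefore has spectral gap at least $(\log q_x)^{-C}$. For small $\epsilon$, it follows that $wb_L$ takes each value in $H$ with probability $(1+O(q_x^{-1}))/|H|$. By (G2) and the Lang--Weil estimates, the zeros of $f$ make up a proportion $q_x^{-1}(1+O(q_x^{-1/2}))$ of $H$.
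\end{proof}

\section{A product of maximal tori}\label{S:Tori}

In this section we choose the elements $a_j$ of (\ref{E:gamma}). Put $r=4\dim G$, and divide the indices $1,\dots,r$ into four consecutive \emph{blocks} of equal length.

\begin{lemma}\label{L:Dense}
Let $H$ be a connected semisimple group over an algebraically closed field. Let $T_1,\dots,T_r$ be subtori such that the Lie algebras of the tori in each block span $\mathrm{Lie}\,H$. Put $\bT=T_1\times\cdots\times T_r$, and let $\mu\colon\bT\to H$ be the product map. For every nontrivial character $m$ of $\bT$ and every scalar $c\neq0$, the set $\mu(\{t\mid t^m=c\})$ is dense in $H$.
\end{lemma}

\begin{proof}
The product map of each block is smooth at the identity, hence dominant. Write $\bT=\bT'\times\bT''$, with two blocks in each factor, and let $\mu',\mu'',m',m''$ be the restrictions. If $m'$ is trivial, choose $t''$ with $(t'')^{m''}=c$. Our set then contains the dense set $\mu'(\bT')\mu''(t'')$. The case of trivial $m''$ is symmetric.

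Suppose both are nontrivial. We claim that $(\mu',m')\colon\bT'\to H\times\Gm$ is dominant. Let $\widetilde T_j\subset H\times\Gm$ be the graph of $m|_{T_j}$, and let $\Pi_j$ be the closure of $\widetilde T_1\cdots\widetilde T_j$. The $\Pi_j$ are irreducible and increase with $j$. At the end of the first block they have dimension at least $\dim H$.

If the claim fails, then $\Pi_j$ equals a fixed hypersurface $\Pi$ from the end of the first block to the end of the second. Thus $\Pi$ is stable under right multiplication by the group generated by the $\widetilde T_j$ of the second block. That group projects onto $H$, so its commutator subgroup is $H\times1$. Since $1\in\Pi$, we get $\Pi=H\times1$. Then $m'$ is trivial, a contradiction.

The same argument applies to $(\mu'',m'')$. The product of two dense constructible subsets of a connected group is the whole group. So $(\mu,m)$ maps $\bT$ onto $H\times\Gm$, and the lemma follows.
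\end{proof}

The character group of a maximal torus of $G$ is identified with the weight lattice of the root system $\Phi$, uniquely up to $\mathrm{Aut}(\Phi)$. The left translates of $f_1,\dots,f_s$ span a finite-dimensional $G$-module. Choose a finite $\mathrm{Aut}(\Phi)$-stable set $\mathcal W$ containing its weights and the roots, and put
$$
\cM=\mathcal W^r,\qquad\cD=\{m-m'\mid m,m'\in\cM\}.
$$
Given maximal tori $T_1,\dots,T_r$, decompose under $T_1$, then under $T_2$, and so on. This gives
\begin{equation}\label{E:Expand}
f(t_1\cdots t_r\,g)=\sum_{m\in\cM}t^m f^{(m)}(g),\qquad t=(t_j)\in\bT,\ g\in G,
\end{equation}
where the $f^{(m)}$ are regular functions on $G$ over a splitting field of the tori.

\begin{lemma}\label{L:Choice}
There are regular semisimple $a_1,\dots,a_r\in\Gamma$, lying in maximal tori $T_1,\dots,T_r$, such that
\begin{enumerate}
\item the Lie algebras of the $T_j$ in each block span $\mathrm{Lie}\,G$;
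\item if $\lambda^m\in\overline K$ denotes the value of $m$ at $(a_1,\dots,a_r)$, then $\lambda^m$ and $\lambda^{m'}$ are algebraically independent over $k$ for all linearly independent $m,m'\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a good model and a finite \'etale cover of $X$ that splits $\cG$. This cover has $\F_p$-points for infinitely many $p$. Let $y\in X$ be the image of one, with $p$ large. Then
$$
R:=A'/(\fm_y^2+pA')\simeq\F_p[z_1,\dots,z_d]/(z_1,\dots,z_d)^2,
$$
and $\cG_R\simeq\cG_y\times R$ is split.

The adjoint representation of $\cG(\F_p)$ is irreducible. So we can choose split maximal tori $\overline T_j\subset\cG_y$ whose Lie algebras span $\mathrm{Lie}\,\cG_y$ in each block. Let $\overline\bT$ be their product, and choose $\bar t\in\overline\bT(\F_p)$ with regular components. As $p$ is large, there are $\xi_1,\xi_2\in\mathrm{Lie}\,\overline\bT$ such that
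$$
dm(\xi_1)\,dm'(\xi_2)-dm(\xi_2)\,dm'(\xi_1)\neq0
$$
for all linearly independent $m,m'\in\cD$. Using (G3), lift the point $\bar t\,(1+z_1\xi_1+z_2\xi_2)\in\overline\bT(R)$ to $(a_1,\dots,a_r)\in\Gamma^r$.

Over the henselization of $X$ at $y$, each $a_j$ lies in a unique maximal torus. This torus is split and restricts to $\overline T_j\times R$, which gives (1). At $y$ we have $d\log\lambda^m=dm(\xi_1)dz_1+dm(\xi_2)dz_2$. Hence $d\lambda^m\wedge d\lambda^{m'}\neq0$, which gives (2).
\end{proof}

Fix these elements. Since $\cD$ contains two independent vectors, every $\lambda^m$ with $0\neq m\in\cD$ is transcendental over $k$. Let $\widetilde K/K$ be a finite Galois extension splitting all the $T_j$, and let $u_1,\dots,u_d\in A$ be a transcendence basis of $K$. By shrinking, we can fix a good model $A'=A[1/h]$, with $h\in\cO_k[u_1,\dots,u_d]$, that has the properties below. Here $\widetilde A$ is the integral closure of $A'$ in $\widetilde K$, and $\widetilde X=\Spec\widetilde A$.

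\smallskip
\noindent(M1) The polynomial $h$ is nonzero modulo every prime of $\cO$, and $\cO\subset B:=\cO_k[u][1/h]$. The ring $A'$ is \'etale and free of finite rank over $B$, and $\widetilde A$ is finite \'etale over $A'$.

\noindent(M2) The $T_j$ extend to maximal tori of $\cG$ that contain the $a_j$ and split over $\widetilde A$. Condition (1) of Lemma \ref{L:Choice} holds in every fiber, and all $f_i^{(m)}$ lie in $\widetilde A[\cG]$.

\noindent(M3) For $0\neq m\in\cD$, the form $d\lambda^m$ does not vanish identically on any component of any geometric fiber of $\widetilde X$ over $\cO$.
\smallskip

We write $U=\Spec B$ and let $\pi\colon X\to U$ be the projection.

\section{A lower bound for the degree of a component}\label{S:Degrees}

We need the inequality of Brownawell--Masser \cite{BM} and Voloch \cite{Vo}, both in characteristic zero and in large characteristic. We include the standard proof in order to cover the second case.

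\begin{lemma}\label{L:Unit}
Let $\cC$ be a smooth projective curve of genus $g$ over an algebraically closed field. Let $v_1,\dots,v_\nu$ be nonzero functions with sum zero, all of whose zeros and poles lie in a finite set $S$. In characteristic $p>0$, assume that $p>\sum\deg v_i$. Then the $v_i$ can be divided into parts, each with sum zero, so that
$$
\deg(v_i/v_j)\leqslant\nu^2(2g+|S|)
$$
whenever $v_i$ and $v_j$ are in the same part.
\end{lemma}

\begin{proof}
Take for the parts the connected components of the matroid of linear dependence over the constants. Their spans form a direct sum, so each part has sum zero. Two distinct members of a part lie in a common minimal dependent set. After rescaling, this set is $w_0,\dots,w_e$, where $\sum w_i=0$ and any $e$ of the $w_i$ are independent.

Let $W$ be the Wronskian of $e$ of them with respect to a separating variable $z$. Up to sign, it does not depend on which one is omitted. It is nonzero, because the orders at a point of the nonzero functions in the span take $e$ values that are distinct in the constant field. (In characteristic $p$, these orders lie in an interval of length less than $p$.)

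The pluricanonical form $\omega=W\,(dz)^{e(e-1)/2}$ is independent of $z$ and regular outside $S$. At $P\in S$, omit a function of least order. This gives
$$
\ord_P\omega\geqslant\sum_i\ord_Pw_i-\min_i\ord_Pw_i-\binom e2 .
$$
Summing over $P$, we obtain $-\sum_P\min_i\ord_Pw_i\leqslant\binom e2(2g-2+|S|)$. The left side bounds the degree of every $w_i/w_j$.
\end{proof}

From now on, $\gamma$ is given by (\ref{E:gamma}), where $N$ is large and $b\in\Gamma$ has word length at most $N^{2/3}$ in a fixed generating set.

\begin{lemma}\label{L:Curve}
There is a constant $C_1$ with the following property. Let $\Omega$ be an algebraically closed field over $\cO$. Let $c\subset\A^d_\Omega$ be an irreducible plane curve of degree $\delta$ that meets $U_\Omega$, and let $\cC$ be the smooth projective model of a component of its inverse image in $\widetilde X_\Omega$. Assume that either $\operatorname{char}\Omega=0$, or $\delta=1$ and $\operatorname{char}\Omega>C_1N$. If $f(\gamma)$ vanishes on $\cC$, then there are linearly independent $m,m'\in\cD$ such that, on $\cC$,
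$$
N\bigl(\deg\lambda^m+\deg\lambda^{m'}\bigr)\leqslant C\delta\,(\delta+N^{2/3}).
$$
\end{lemma}

\begin{proof}
Let $E$ be the sum of the divisors of poles of $u_1,\dots,u_d,1/h$ on $\cC$. The degree of $\cC$ over $c$ is bounded, so $\deg E\leqslant C\delta$. The map from $\cC$ to the smooth model of $c$ is tame, and it is \'etale outside $E$. Hence $\cC$ has genus at most $C\delta^2$.

Every $\phi\in\widetilde A$ is integral over $B$. Unless it vanishes on $\cC$, it therefore satisfies $\dv\phi\geqslant-C_\phi E$, with $C_\phi$ depending only on $\phi$. Now $f^{(m)}(b)$ is a polynomial of degree $O(N^{2/3})$ in finitely many fixed elements of $\widetilde A$. So its restriction to $\cC$ is either zero or of degree at most $CN^{2/3}\delta$.

By (\ref{E:Expand}), we have on $\cC$
$$
\sum_{m\in\cM}v_m=0,\qquad v_m=\lambda^{Nm}f^{(m)}(b).
$$
Discard the terms that vanish. The $\lambda^m$ are units outside $E$, so the remaining terms have their zeros and poles in a set of at most $CN^{2/3}\delta$ points. The sum of their degrees is at most $CN\delta$, which determines $C_1$. Apply Lemma \ref{L:Unit}. If $v_{m_1}$ and $v_{m_2}$ lie in the same part, then
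$$
N\deg\lambda^{m_1-m_2}\leqslant\deg(v_{m_1}/v_{m_2})+CN^{2/3}\delta\leqslant C\delta\,(\delta+N^{2/3}).
$$

It remains to find two independent vectors among these differences $m_1-m_2$. Suppose instead that all of them are integral multiples of one nontrivial character $m_0$. This includes the case where no terms remain. Work in the fiber of $\cG$ at a geometric generic point of $\cC$. Every $t\in\bT$ with $t^{m_0}=\lambda^{Nm_0}$ has the form $t=(a_1^N,\dots,a_r^N)\,t'$ with $(t')^{m_0}=1$. Then $(t')^m$ is constant on each part, and so
$$
f(\mu(t)\,b)=\sum_m(t')^mv_m=0 .
$$
By (M2) and Lemma \ref{L:Dense}, $f$ vanishes on the whole fiber. This contradicts (G2).
\end{proof}

\begin{prop}\label{P:Large}
There is a finite set $\cE$ of irreducible hypersurfaces in $\A^d_{\bar k}$ such that the following hold for all large $N$.
\begin{enumerate}
\item If $f(\gamma)$ vanishes on a prime divisor $Y$ of $X_{\bar k}$, then the closure of $\pi(Y)$ either belongs to $\cE$ or has degree at least $N/C$.
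\item If $\fp$ is a prime of $\cO$ of residue characteristic greater than $C_1N$, then $f(\gamma)\notin\fp A'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Lambda\subset\A^d$ be the generic affine plane, defined over an algebraically closed extension $\Omega$ of $\bar k$, and let $w_1,w_2$ be affine coordinates on it. Let $S$ be its inverse image in $\widetilde X_\Omega$. For independent $m,m'\in\cD$, the form $d\lambda^m\wedge d\lambda^{m'}$ is nonzero on every component of $\widetilde X_{\bar k}$. Since $\Lambda$ is generic, it is also nonzero on every component of the surface $S$.

On each component of $S$, the functions $w_1,w_2$ are therefore algebraic over $\Omega(\lambda^m,\lambda^{m'})$. So there is a nonzero $\rho\in\Omega[\lambda^m,\lambda^{m'}]$ such that $\rho w_1$ and $\rho w_2$ are integral over $\Omega[\lambda^m,\lambda^{m'}]$. Call a curve in $S$ \emph{exceptional} if one of these finitely many functions $\rho$ vanishes on it. There are finitely many exceptional curves. On any other curve $\cC$, with image of degree $\delta$ in $\Lambda$,
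\begin{equation}\label{E:Compare}
\delta\leqslant\deg w_1+\deg w_2\leqslant C\bigl(\deg\lambda^m+\deg\lambda^{m'}\bigr).
\end{equation}

Two distinct irreducible hypersurfaces over $\bar k$ have no common curve in the generic plane. Thus only finitely many of them contain the image of an exceptional curve. Let $\cE$ consist of these.

Now suppose that $f(\gamma)$ vanishes on $Y$ and that the closure $Y'$ of $\pi(Y)$ is not in $\cE$. Choose a component $c$ of $Y'\cap\Lambda$, of degree $\delta\leqslant\deg Y'$, and a curve $\cC$ in $S$ lying above both $c$ and $Y$. It is not exceptional. Lemma \ref{L:Curve} and (\ref{E:Compare}) give $N\leqslant C(\delta+N^{2/3})$, so $\delta\geqslant N/C$.

(2) The ideal $\fp A'$ is prime by (G1). If it contains $f(\gamma)$, apply Lemma \ref{L:Curve} to the generic line over the residue field of $\fp$. By (M3), each $\lambda^m$ with $0\neq m\in\cD$ is nonconstant on $\cC$. We get $N\leqslant C(1+N^{2/3})$, which is false for large $N$.
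\end{proof}

\section{Counting the components}\label{S:Count}

Suppose that

\smallskip
\noindent$(*)$ $f(\gamma)\neq0$, and $f(\gamma)$ vanishes on no prime divisor of $X_{\bar k}$ lying above a member of $\cE$.
\smallskip

\noindent Compute the norm of $f(\gamma)$ in a basis of $A'$ over $B$. It is a fixed polynomial in the entries of a product of $O(N)$ matrices over $B$, taken from a fixed finite set. So for some $j=O(N)$,
$$
P_\gamma:=h^j\,\mathrm{Norm}_{A'/B}f(\gamma)
$$
belongs to $\cO_k[u]$ and has degree $O(N)$. All conjugates of its coefficients have absolute value at most $e^{CN}$.

Let $\nu(\gamma)$ be the number of non-proportional irreducible factors of $P_\gamma$ over $\bar k$ that do not divide $h$. By Proposition \ref{P:Large}(1), each has degree at least $N/C$. Hence
\begin{equation}\label{E:Bounded}
\nu(\gamma)\leqslant M
\end{equation}
for an integer $M$ independent of $N$ and $b$. For a prime $\fp$ of $\cO$ with residue field $\F_p$, put $Q=p^{M!}$. Let $Z_\fp(\gamma)$ be the number of zeros of $P_\gamma$ in $U_\fp(\F_Q)$.

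\begin{lemma}\label{L:Lower}
There is a constant $C_2$ such that, for each $\gamma$ satisfying $(*)$, all but at most $N^{C_2}$ of the primes $\fp$ of degree one with $p\geqslant N^{10}$ satisfy
$$
Z_\fp(\gamma)\geqslant\nu(\gamma)\,Q^{d-1}\bigl(1-O(1/N)\bigr).
$$
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_\nu$ be the factors, normalized to have leading coefficient $1$ in a fixed monomial order. The Galois group of $k$ permutes them. By (\ref{E:Bounded}), they are defined over a Galois extension $k'/k$ of degree dividing $M!$. By Gelfond's inequality \cite[\S1.6]{BG}, their logarithmic heights are $O(N)$.

We use Noether's irreducibility forms in Kaltofen's effective version \cite{Ka}. For polynomials of degree at most $\delta$ in $d$ variables, these are integral polynomials in the coefficients. Their degrees and the logarithms of their $\ell^1$-norms are bounded by a polynomial in $\delta$. Over any field, they vanish simultaneously exactly at the polynomials that have degree less than $\delta$ or are not absolutely irreducible.

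For each $i$, choose such a form $\Psi_i$ with $\Psi_i(P_i)\neq0$. For each $i\neq j$, choose a nonzero $2\times2$ minor formed from the coefficients of $P_i$ and $P_j$. These numbers have logarithmic height $N^{O(1)}$, and $k'$ has bounded degree. So, outside a set of $N^{O(1)}$ finite places of $k'$, they are all units and all the $P_i$ are integral.

Let $\fp$ lie below none of these places. The reductions of the $P_i$ at a place above $\fp$ are defined over $\F_Q$. They are absolutely irreducible, pairwise non-proportional, and of unchanged degree. By Gauss's lemma they divide the reduction of $P_\gamma$. None divides the reduction of $h$, because their degrees are too large.

By \cite{CM}, an absolutely irreducible hypersurface of degree $\delta$ in $\A^d$ has $Q^{d-1}$ points over $\F_Q$, up to an error of at most $\delta^2Q^{d-3/2}+5\delta^{13/3}Q^{d-2}$. The pairwise intersections of our hypersurfaces, and their intersections with $h=0$, contain $O(N^2Q^{d-2})$ points. As $Q\geqslant N^{10}$, the lemma follows.
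\end{proof}

Now let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$, let $\gamma_1\in\Gamma$, and let $N$ be a multiple of $[\Gamma:\Gamma']$. With $b_L$ as in \S\ref{S:Red}, consider the random element
\begin{equation}\label{E:Random}
\gamma=a_1^N\cdots a_r^N\,\gamma_1b_L\in\gamma_1\Gamma',\qquad L=\lfloor\sqrt N\rfloor .
\end{equation}
For large $N$, the word $b=\gamma_1b_L$ has length at most $N^{2/3}$. Moreover, Proposition \ref{P:Mix} applies to all closed points $x$ with $q_x\geqslant q_0$ and $q_x$ bounded by a fixed power of $N$.

\begin{prop}\label{P:Expect}
Suppose that every element of $\gamma_1\Gamma'$ satisfies $(*)$. As $N\to\infty$,
\begin{enumerate}
\item the expectation of $\nu(\gamma)$ is at most $1+o(1)$;
\item the probability that $f(\gamma)\in\fp A'$ for some prime $\fp$ of $\cO$ tends to zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $\tau\geqslant\max(10,C_2+1)$. Let $\mathcal P$ be the set of primes of $\cO$ of degree one with $N^\tau\leqslant p\leqslant2N^\tau$. Then $|\mathcal P|\gg N^\tau/\log N$. So Lemma \ref{L:Lower} gives, for every value of $b_L$,
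\begin{equation}\label{E:Average}
\frac1{|\mathcal P|}\sum_{\fp\in\mathcal P}\frac{Z_\fp(\gamma)}{Q^{d-1}}\geqslant(1-o(1))\,\nu(\gamma).
\end{equation}

We now bound the expectation of $Z_\fp(\gamma)$ for a fixed $\fp\in\mathcal P$. Each zero of $P_\gamma$ in $U_\fp(\F_Q)$ is the image of a point $x\in X_\fp(\overline\F_p)$ at which $f(\gamma)$ vanishes. The degree $j$ over $\F_p$ of a point above $U_\fp(\F_Q)$ is bounded. By Proposition \ref{P:Mix}, $f(\gamma)$ vanishes at such a point with probability $(1+o(1))p^{-j}$.

If $j$ divides $M!$, then by (G1) there are at most $(1+o(1))p^{jd}$ such points. Since $d\geqslant2$, these values of $j$ together contribute at most $(1+o(1))Q^{d-1}$.

If $j$ does not divide $M!$, put $j'=\gcd(j,M!)\leqslant j/2$. Then $\pi(x)$ is rational over $\F_{p^{j'}}$, so there are $O(p^{j'd})$ such points. They contribute $O(p^{j'd-2j'})=O(Q^{d-2})$.

Thus the expectation of $Z_\fp(\gamma)/Q^{d-1}$ is at most $1+o(1)$, uniformly in $\fp$. Taking expectations in (\ref{E:Average}) proves (1).

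(2) By Proposition \ref{P:Large}(2), we need only consider the $O(N)$ primes of residue characteristic at most $C_1N$. For each of them, (G1) and the Lang--Weil estimates provide a closed point $x\in X_\fp$ with $N^2\leqslant q_x\leqslant N^C$. By Proposition \ref{P:Mix}, the probability that $f(\gamma)\in\fm_x$ is $O(N^{-2})$. The total probability is therefore $O(1/N)$.
\end{proof}

\section{Proof of Theorem \ref{T:1}}\label{S:Proof}

Let $\phi\in K[G]$ be nonzero. We must find $\gamma\in\Gamma$ such that $\phi(\gamma)\neq0$ and all the $f_i(\gamma)$ are absolutely prime. After scaling, we may assume that $\phi\in A'[\cG]$.

\medskip
\noindent{\bf 6.1. Congruence conditions.} Take $\cE$ and $M$ large enough to serve for all of $f_1,\dots,f_s$. Let $\Sigma$ be the finite set of height one primes of $A$ that either contain $h$ or come from a divisor of $X_{\bar k}$ above a member of $\cE$. Let $\gamma_0$ be given by (P). Since $A$ is a Jacobson ring, each $\fq\in\Sigma$ lies in a maximal ideal $\fm_\fq$ that does not contain $f_1(\gamma_0)\cdots f_s(\gamma_0)$. Let $\Gamma_0$ be the kernel of $\Gamma\to\prod_\fq\SL_n(A/\fm_\fq)$. Then
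\begin{equation}\label{E:Avoid}
f_i(\gamma)\notin\fq\qquad\text{for all }\gamma\in\gamma_0\Gamma_0,\ \fq\in\Sigma,\ 1\leqslant i\leqslant s .
\end{equation}

Choose closed points $y_0,\dots,y_s\in X$ with residue fields $\F_{p_0},\dots,\F_{p_s}$, where the $p_i$ are distinct large primes and $\phi$ is nonzero on $\cG_{y_0}$. We impose the following conditions on $\gamma$.

\smallskip
\noindent(a) $\phi(\gamma)\notin\fm_{y_0}$.

\noindent(b) For $i\geqslant1$, $f_i(\gamma)\in\fm_{y_i}$ and $f_i(\gamma)\notin\fm_{y_i}^2+p_iA'$.

\noindent(c) For $i\geqslant1$, $f_i(\gamma)\notin\fm_y$ for each $y\neq y_i$ with $\pi(y)=\pi(y_i)$.
\smallskip

These are conditions on the image of $\gamma$ in $\cG(A'/I)$, for an ideal $I$ of finite index with large residue characteristics. Some element of $\cG(A'/I)$ satisfies all of them. For (a) and (c), this follows from the Lang--Weil estimates. For (b), take a smooth rational point $g$ of the hypersurface $f_i=0$ in $\cG_{y_i}$. Because $df_i\neq0$ at $g$, some first order lift of $g$ gives $f_i$ a nonzero linear term.

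By Lemma \ref{L:Surj}(2), there is $\gamma_1\in\gamma_0\Gamma_0$ satisfying (a)--(c). Let $\Gamma'$ be the kernel of $\Gamma_0\to\cG(A'/I)$, which is normal of finite index in $\Gamma$. Every $\gamma\in\gamma_1\Gamma'$ satisfies (a)--(c) and (\ref{E:Avoid}). In particular, it satisfies $(*)$ for each $f_i$.

\medskip
\noindent{\bf 6.2. A factor of multiplicity one.} Let $\gamma\in\gamma_1\Gamma'$ and $f=f_i$. The map $\pi$ induces an isomorphism of completed local rings at $y_i$. By (c), the norm of $f(\gamma)$ agrees there with $f(\gamma)$ up to a unit. By (b), the reduction of $P_\gamma$ then vanishes to order exactly one at $\pi(y_i)$.

Factor $P_\gamma$ into primitive irreducible polynomials at the corresponding place of $\bar k$. The factors dividing $h$ do not vanish at $\pi(y_i)$, and orders of vanishing add. So some irreducible factor of $P_\gamma$ not dividing $h$ has multiplicity one. In particular, $\nu(\gamma)\geqslant1$.

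\medskip
\noindent{\bf 6.3. Conclusion.} Let $\gamma$ be the random element (\ref{E:Random}). Since $\nu(\gamma)\geqslant1$ always, Proposition \ref{P:Expect}(1) shows that $\nu(\gamma)=1$ with probability tending to one. By Proposition \ref{P:Expect}(2), for large $N$ we can therefore choose $\gamma$ so that, for all $f=f_i$ at once, $\nu(\gamma)=1$ and $f(\gamma)$ lies in no $\fp A'$.

By 6.2, the divisor of $P_\gamma$ on $U_{\bar k}$ is a prime divisor with multiplicity one. It equals $\pi_*\dv f(\gamma)$. Hence $\dv f(\gamma)$ on $X_{\bar k}$ is also a prime divisor with multiplicity one.

The divisor of $f(\gamma)$ on $\Spec A$ has no component in a closed fiber of $X$ over $\cO$. By (\ref{E:Avoid}), it has no component outside $X$. So it is a single height one prime $\fq$, with multiplicity one, whose generic fiber is geometrically irreducible over $k$. As $A$ is normal, $f(\gamma)A=\fq$. Thus every $f_i(\gamma)$ is absolutely prime, and $\phi(\gamma)\neq0$ by (a). \qed

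\section{Maximal subfields and maximal tori}\label{S:Appl}

Let $G$ be an absolutely almost simple simply connected $K$-group, and let $\Delta\in K[G]$ be the class function that restricts to $\prod_{\alpha\in\Phi}(\alpha-1)$ on a maximal torus $T$. It is nonzero precisely at the regular semisimple elements.

\begin{lemma}\label{L:Disc}
Up to a constant, $\Delta$ is a product of at most three elements of $K[G]$ that are irreducible in $\overline K[G]$. If $G$ has type $\mathsf A_{\ell-1}$ with $\ell\geqslant3$, then $\Delta$ is itself irreducible in $\overline K[G]$.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl group. The adjoint quotient $G\to T/W$ is flat with geometrically integral fibers \cite{St}, so it suffices to factor $\Delta$ on $T/W$. On $T$, the function $\Delta$ vanishes to order two along each component of $\ker\alpha$, and $T\to T/W$ has ramification index two there. So the irreducible factors have multiplicity one, and they correspond to the $W$-orbits of these components.

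The group $\ker\alpha$ is connected, except for the long roots of type $\mathsf C_j$ with $j\geqslant1$, where it has two components. There are at most two root lengths. This gives at most three orbits, and exactly one in type $\mathsf A_{\ell-1}$ with $\ell\geqslant3$. Each orbit is Galois stable, since the Galois action preserves root lengths and identity components. By Hilbert's Theorem 90, the factors can be taken in $K[G]$.
\end{proof}

Recall that a regular semisimple element is \emph{generic} if the Galois group of the splitting field of its torus contains the Weyl group.

\begin{thm}\label{T:Tori}
Let $K$ have transcendence degree at least two, and let $\Gamma\subset G(K)$ be a finitely generated Zariski-dense subgroup with trace field $K$. There are a finitely generated regular ring $A$ with field of fractions $K$ and a Zariski-dense set of generic $\gamma\in\Gamma$ such that $\Delta(\gamma)$ is a unit times a product of at most three absolutely prime elements of $A$, one for each factor in Lemma \ref{L:Disc}. The maximal torus containing $\gamma$ has good reduction at all other height one primes of $A$.
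\end{thm}

\begin{proof}
Embed $G$ in some $\SL_n$, and let $f_1,\dots,f_s$ be the factors of $\Delta$. Take for $A$ a good model, small enough that $\Gamma\subset\SL_n(A)$, the $f_i$ are polynomials over $A$, and $\Delta$ is a unit times their product.

The generic elements form a nonempty subset of $\Gamma$ that is open in the profinite topology \cite{PR1}, \cite{PR3}. So they contain a coset $\gamma_0\Gamma'$ of a normal subgroup of finite index. The group $\Gamma'$ is Zariski-dense and has trace field $K$ \cite{Vi}.

We verify (P) for $\Gamma'$ and the functions $g\mapsto f_i(\gamma_0g)$. Given finitely many height one primes, choose on them distinct closed points with large residue fields. By (G2), each of the corresponding finite groups contains an element at which no $f_i$ vanishes. By Lemma \ref{L:Surj}(1), a single member of $\gamma_0\Gamma'$ reduces to all these elements.

Theorem \ref{T:1} now gives the first assertion. At a prime not containing $\Delta(\gamma)$, the reduction of $\gamma$ is regular semisimple. So $\gamma$ lies in a maximal torus of $\cG$ over the local ring at that prime.
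\end{proof}

\noindent{\it Proof of Theorem \ref{T:2}.} Apply Theorem \ref{T:Tori} to $G=\SL_{1,D}$. We may choose $A$ so that the coefficients of the reduced characteristic polynomial lie in $A[\cG]$. On $G$, the discriminant of that polynomial is $\pm\Delta$. By Lemma \ref{L:Disc}, we obtain a Zariski-dense set of generic $\gamma$ whose discriminant is absolutely prime. Genericity gives (1).

Let $v$ be the valuation attached to a height one prime of $A$. The discriminant of the order $A[\gamma]$ has value $0$ or $1$ at $v$, and it differs from the discriminant of the integral closure by a square. So $A[\gamma]$ is maximal at $v$, and $K(\gamma)/K$ ramifies at $v$ exactly when this value is $1$. This proves (2). Finally, $A[\gamma]$ is free over the normal ring $A$ and is maximal at every height one prime, which gives (3). \qed

\medskip
\noindent{\bf Remark 7.3.} For a quaternion division algebra, the discriminant is $(\operatorname{Trd}\gamma-2)(\operatorname{Trd}\gamma+2)$. The same argument gives quadratic subfields $K(\gamma)$ ramified at exactly two height one primes.

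\begin{thebibliography}{99}

\bibitem{BDN} A.~Bodin, P.~D\`ebes, S.~Najib, {\it The Schinzel hypothesis for polynomials}, Trans. Amer. Math. Soc. {\bf 373} (2020).

\bibitem{BG} E.~Bombieri, W.~Gubler, {\it Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.

\bibitem{BGS} J.~Bourgain, A.~Gamburd, P.~Sarnak, {\it Affine linear sieve, expanders, and sum-product}, Invent. Math. {\bf 179} (2010).

\bibitem{BGT} E.~Breuillard, B.~Green, T.~Tao, {\it Approximate subgroups of linear groups}, Geom. Funct. Anal. {\bf 21} (2011).

\bibitem{BV} E.~Breuillard, P.~Varj\'u, {\it Irreducibility of random polynomials of large degree}, Acta Math. {\bf 223} (2019).

\bibitem{BM} W.D.~Brownawell, D.W.~Masser, {\it Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986).

\bibitem{CM} A.~Cafure, G.~Matera, {\it Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. {\bf 12} (2006).

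\bibitem{CRR} V.I.~Chernousov, A.S.~Rapinchuk, I.A.~Rapinchuk, {\it On the size of the genus of a division algebra}, Proc. Steklov Inst. Math. {\bf 292} (2016).

\bibitem{FMZ} C.~Fuchs, V.~Mantova, U.~Zannier, {\it On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. {\bf 31} (2018).

\bibitem{Ka} E.~Kaltofen, {\it Effective Noether irreducibility forms and applications}, J. Comput. System Sci. {\bf 50} (1995).

\bibitem{PR1} G.~Prasad, A.S.~Rapinchuk, {\it Existence of irreducible $\mathbb R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. {\bf 10} (2003).

\bibitem{PR2} G.~Prasad, A.S.~Rapinchuk, {\it Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES {\bf 109} (2009).

\bibitem{PR3} G.~Prasad, A.S.~Rapinchuk, {\it Generic elements of a Zariski-dense subgroup form an open subset}, Trans. Moscow Math. Soc. {\bf 78} (2017).

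\bibitem{PS} L.~Pyber, E.~Szab\'o, {\it Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. {\bf 29} (2016).

\bibitem{Ra} I.A.~Rapinchuk, {\it Simple algebraic groups with good reduction, the genus problem, and unramified cohomology}, arXiv:2611.11631.

\bibitem{SS} A.~Salehi Golsefidy, P.~Sarnak, {\it The affine sieve}, J. Amer. Math. Soc. {\bf 26} (2013).

\bibitem{St} R.~Steinberg, {\it Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES {\bf 25} (1965).

\bibitem{Vi} E.B.~Vinberg, {\it Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. {\bf 5} (1971).

\bibitem{Vo} J.F.~Voloch, {\it Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. {\bf 16} (1985).

\bibitem{We} B.~Weisfeiler, {\it Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. {\bf 120} (1984).

\bibitem{Za} U.~Zannier, {\it Hilbert irreducibility above algebraic groups}, Duke Math. J. {\bf 153} (2010).

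\end{thebibliography}

\end{document}
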